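\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\setlength{\parindent}{0cm}
\setlength{\parskip}{3pt}

\title[A short proof of the resonance theorem]{Based loops, the space of antipodal paths and a short proof of the resonance theorem}
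\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stegemeyer's resonance theorem: for any Riemannian metric on $\Sn$, $n\geq 2$, the critical value of a rational homology class of the free loop space or of the space of antipodal paths is a fixed multiple of its degree, up to a bounded error.
We first show this for based loops by joining and cutting.
Rotation carries the estimate over to free loops, and a long exact sequence carries it over to antipodal paths.
The proof uses no product on the homology of free loops or antipodal paths and no Morse-Bott theory.
It does not assume the resonance theorem of Hingston and Rademacher.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Closed geodesics on a closed Riemannian manifold $M$ can be found by a minimax procedure on the free loop space $\Lambda M$.
A homology class $X$ of $\Lambda M$ has a \textit{critical value} $\crit(X)$, the infimum of the levels of the square root of the energy below which $X$ can be represented.
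If this number is positive, it is the length of a closed geodesic whose index is close to the degree of $X$.
One would therefore like to know how $\crit(X)$ grows with $\deg(X)$.

For spheres of dimension $n\geq 3$ and field coefficients, Hingston and Rademacher \cite{HR} prove that the growth is linear up to a bounded error.
Their proof of this \textit{resonance theorem} is based on string topology.
It combines the Chas-Sullivan product \cite{CS}, the Goresky-Hingston product \cite{GH} and the operator induced by rotating loops, and it requires the computation of these operations.
Motivated by closed geodesics on $\mathbb{R}P^n$, Stegemeyer \cite{St} brings in the \textit{space of antipodal paths}
$$ P_a\Sn=\{\gamma\colon[0,1]\to\Sn \,|\, \gamma(1)=-\gamma(0)\}. $$
He extends both products to $\Lambda\Sn\sqcup P_a\Sn$, computes the extensions for even $n$ by means of completing manifolds, and combines the outcome with the argument of \cite{HR}.
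This leads to the following result, \cite[Theorem D]{St}, of which we give a new proof.

\begin{TheoremA}[Theorem \ref{thm_resonance}]
Let $n\geq 2$ and let $g$ be any Riemannian metric on $\Sn$.
Then there exist $\overline{\alpha},\beta>0$ such that every non-zero homogeneous class $X\in \Ho_\bullet(\Lambda\Sn;\Q)\oplus \Ho_\bullet(P_a\Sn;\Q)$ satisfies
$$ |\deg(X)-\overline{\alpha}\,\crit(X)|\leq\beta . $$
\end{TheoremA}

The metric need not be invariant under the antipodal map, and even and odd dimensions, including $n=2$, are treated together.

The proof has three steps.
The homology of the based loop space is a polynomial ring $\Q[x]$, and we put $c_k=\crit(x^k)$.
Joining and cutting loops shows that $c_{k+l}-c_k-c_l$ is bounded, so that $c_k$ is linear in $k$ up to a bounded error.
Next, regard $x^k$ as a family of free loops, rotate these loops, and keep the ones which start at a given point.
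Unless $n$ and $k$ are both even, the result is $\pm kx^{k-1}$.
Every class of $\Lambda\Sn$ of positive degree occurs, up to a scalar, at an intermediate stage of this process, so its critical value is trapped between $c_{k-1}-C$ and $c_k$ for a constant $C$.
The last step is the following comparison.

\begin{TheoremB}[Theorem \ref{thm_sequence}]
For $j\geq 2$ and arbitrary coefficients there are isomorphisms
$$ \Ho_j(\Lambda\Sn)\to\Ho_{j+n-1}(P_a\Sn)\quad\text{and}\quad \Ho_j(P_a\Sn)\to\Ho_{j+n-1}(\Lambda\Sn) $$
which raise critical values by at most a constant independent of $j$.
\end{TheoremB}

The reason is that, in the space of all paths, the complement of either of these two subspaces is homotopy equivalent to the other one.
Apart from textbook topology, the only results we quote are the Pontryagin ring of $\Omega\Sn$ and the rational Betti numbers of $\Lambda\Sn$.

Several of the ideas are known.
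Playing a subadditive and a superadditive inequality against each other, and comparing critical values by rotation, both go back to \cite{HR}.
Chen, Deng and Zhang \cite{CDZ} compare the two inequalities on the based loop space, with $\mathbb{Z}_2$-coefficients, and our first step is a version of this comparison.
They credit part of their overall strategy to a 2026 preprint of OpenAI, and they reach free loops through a chain-level filling estimate which we do not need.
Our cutting operation is a form of the based coproduct of \cite{GH}; cutting away from the base point and the formula in Lemma \ref{lem_cut} can be found in Clivio's work \cite{Cl}.
Lemma \ref{lem_rotation} reflects part of Menichi's computation \cite{Me}.
We prove both lemmas directly from one explicit cycle.
Cieliebak, Oancea and Shelukhin \cite{COS} use Rabinowitz loop homology to prove resonance for further rank one symmetric spaces, among them $\mathbb{S}^2$ in characteristic different from $2$, and show that resonance passes to finite quotients with suitable local coefficients.
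The simplification offered here lies in the second and third steps.
They replace the products on free loops in \cite{HR} and the extended products of \cite{St}, whose computation we neither use nor reprove.

\medskip

Section \ref{sec_tools} contains the length estimates and the intersection map used throughout.
In Section \ref{sec_based} we treat based loops and in Section \ref{sec_free} free loops.
Finally, in Section \ref{sec_antipodal} we prove Theorem B, deduce Theorem A and apply it to real projective space.

\section{Critical values and the intersection map}\label{sec_tools}

In this section we fix notation and set up two elementary tools.
We always assume $n\geq 2$, and coefficients are rational unless stated otherwise.
The letter $C$ stands for a positive constant which depends only on $n$ and $g$ and may change from one occurrence to the next.

\subsection{Path spaces and critical values}

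Let $I=[0,1]$, let $P\Sn$ be the space of $H^1$-paths $I\to\Sn$ and put
$$ \cL(\gamma)=\sqrt{E(\gamma)},\qquad E(\gamma)=\int_0^1 g(\dot\gamma,\dot\gamma)\,\mathrm{d}t . $$
Fix $p\in\Sn$.
We consider the subspaces $\Omega=\Omega\Sn$ of loops based at $p$, $\Lambda=\Lambda\Sn$ of all loops and $P_a\Sn$ of antipodal paths.
They are homotopy equivalent to the corresponding spaces of continuous paths, see \cite{Kl}.
For a space $Y$ of paths we write $Y^{\leq a}$ and $Y^{<a}$ for the sublevel sets of $\cL$, and for $X\in\Ho_\bullet(Y)$ we set
$$ \crit(X)=\inf\{a\geq 0 \,|\, X \text{ lies in the image of } \Ho_\bullet(Y^{\leq a})\to\Ho_\bullet(Y)\}. $$
This number is finite, it is unchanged if $X$ is multiplied by a non-zero scalar, and $\crit(X+X')\leq\max\{\crit(X),\crit(X')\}$.

The metric $g$ enters only through $\cL$.
Norms of vectors, balls, geodesics and the exponential map always refer to the \emph{round} metric.
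An \textit{arc} is a round geodesic $I\to\Sn$ of length at most $\pi$.
By compactness $\cL\leq C$ on all arcs.

We write $\overline{\gamma}$ for the reverse of $\gamma$, and restrictions such as $\gamma|_{[0,t]}$ are rescaled affinely to $I$.
If $\gamma(1)=\delta(0)$, then $\gamma\star\delta$ runs through $\gamma$ on $[0,\tau]$ and through $\delta$ on $[\tau,1]$, where
$$ \tau=\frac{a}{a+b},\qquad a=\cL(\gamma)+1,\quad b=\cL(\delta)+1 . $$
These operations are continuous.
The choice of break times does not affect homotopy classes of maps, since one can interpolate linearly between two choices.

\begin{lemma}\label{lem_length}
For $0<t<1$ we have $\cL(\gamma|_{[0,t]})+\cL(\gamma|_{[t,1]})\leq\cL(\gamma)$.
Moreover, $\cL(\gamma\star\delta)\leq\cL(\gamma)+\cL(\delta)+2$.
\end{lemma}
\begin{proof}
Split the integral $E(\gamma)=E_1+E_2$ at $t$.
The first claim reads $\sqrt{tE_1}+\sqrt{(1-t)E_2}\leq\sqrt{E_1+E_2}$, which is the Cauchy-Schwarz inequality.
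For the second one, $E(\gamma\star\delta)\leq a^2/\tau+b^2/(1-\tau)=(a+b)^2$.
\end{proof}

\subsection{The intersection map}

Fix a point $q\in\Sn$ orthogonal to $p$, let $B$ be the open ball of radius $\pi/4$ around $q$ and let $\omega\in\Ho^n(B,B\setminus\{q\})$ be the orientation class.
For $y\in B$ denote by $b_y$ the arc from $y$ to $p$.
It is unique and depends continuously on $y$.

Let $e\colon Y\to\Sn$ be a continuous map and let $A\subseteq Y$ be disjoint from $F=e^{-1}(q)$.
With $Y_B=e^{-1}(B)$, excision and the cap product define the \textit{intersection map}
$$ e_!\colon\Ho_j(Y,A)\longrightarrow\Ho_j(Y,Y\setminus F)\cong\Ho_j(Y_B,Y_B\setminus F)\xrightarrow{\ e^*\omega\,\cap\ }\Ho_{j-n}(Y_B). $$
We need two of its properties.
\begin{enumerate}
\item[(I1)] For a map $\varphi\colon(Y',A')\to(Y,A)$ we have $e_!\circ\varphi_*=\varphi_*\circ(e\circ\varphi)_!$.
\item[(I2)] Let $Y$ be a compact oriented manifold and $A=\partial Y$.
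Suppose that $Y_B$ is a disjoint union of open sets $W_i\cong B\times F_i$, where each $F_i$ is a closed connected oriented manifold and $e$ is the projection to $B$.
Then $e_![Y]=\sum_i\pm[F_i]$.
\end{enumerate}
Property (I1) is the naturality of the cap product.
Property (I2) holds because $[Y]$ restricts to $\pm[B]\times[F_i]$ in the homology of $(B,B\setminus\{q\})\times F_i$.
Applying (I1) to inclusions of sublevel sets shows that $e_!$ can be computed below any level at which the input is represented.

\section{Critical values on the based loop space}\label{sec_based}

In this section we describe explicit cycles for the homology of $\Omega$, cut them in two, and conclude that their critical values grow linearly.

\subsection{Explicit cycles}

Let $V\cong\mathbb{S}^{n-1}$ be the unit sphere in $T_p\Sn$.
For $v\in V$ let $\sigma(v)\in\Omega$ be the loop which follows the arc from $p$ to $-p$ with initial direction $v$ and returns to $p$ along the arc through $-q$.
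The returning arc misses $B$.
Hence the map $V\times I\to\Sn$, $(v,t)\mapsto\sigma(v)(t)$ takes the preimage of $B$ homeomorphically onto $B$.
In particular it has degree $\pm1$, so $x=\sigma_*[V]\in\Ho_{n-1}(\Omega)$ is non-zero.
By Bott and Samelson \cite{BS}, $\Ho_\bullet(\Omega)$ with the Pontryagin product is a polynomial ring on one generator of degree $n-1$.
Thus $\Ho_\bullet(\Omega)=\Q[x]$.

For $k\geq1$ the class $x^k$ is represented by the map $\sigma_k\colon V^k\to\Omega$, where $\sigma_k(v_1,\ldots,v_k)$ runs through $\sigma(v_i)$ on $[\frac{i-1}{k},\frac{i}{k}]$.
Consider
$$ e_k\colon V^k\times I\to\Sn,\qquad e_k(v,t)=\sigma_k(v)(t). $$
The preimage of $B$ is the disjoint union of open sets $W_1,\ldots,W_k$, where $\frac{i-1}{k}<t<\frac{i}{k}$ on $W_i$.
The map $e_k$ and the coordinates $v_j$, $j\neq i$, identify $W_i$ with $B\times V^{k-1}$.
On $F_i=W_i\cap e_k^{-1}(q)\cong V^{k-1}$ the coordinates $v_i$ and $t$ are constant.
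By (I2),
\begin{equation}\label{eq_components}
(e_k)_![V^k\times I]=z_1+\ldots+z_k\qquad\text{with}\quad z_i=\pm[F_i]\in\Ho_\bullet(W_i).
\end{equation}

\subsection{Cutting and linear growth}

Let $e\colon\Omega\times I\to\Sn$ be the evaluation $e(\gamma,t)=\gamma(t)$, which sends $\Omega\times\partial I$ to $p$.
Define
$$ \mathrm{cut}\colon e^{-1}(B)\to\Omega\times\Omega,\qquad \mathrm{cut}(\gamma,t)=\big(\gamma|_{[0,t]}\star b_{\gamma(t)}\,,\ \overline{b}_{\gamma(t)}\star\gamma|_{[t,1]}\big), $$
and put $\vee X=\mathrm{cut}_*\,e_!(X\times[I])\in\Ho_\bullet(\Omega\times\Omega)$ for $X\in\Ho_\bullet(\Omega)$.

\begin{lemma}\label{lem_cut}
For $k\geq1$ we have $\vee x^k=\sum_{i=1}^k\pm\,x^{i-1}\times x^{k-i}$.
\end{lemma}
\begin{proof}
By (I1) and \eqref{eq_components}, $\vee x^k$ is the sum of the images of the $z_i$ under $\mathrm{cut}\circ(\sigma_k\times\mathrm{id})$.
Up to break times, the restriction of this map to $F_i$ is
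$$ \big(\sigma(v_1)\star\cdots\star\sigma(v_{i-1})\star\lambda\,,\ \lambda'\star\sigma(v_{i+1})\star\cdots\star\sigma(v_k)\big) $$
with two fixed loops $\lambda,\lambda'\in\Omega$.
As $\Omega$ is path-connected, it represents $\pm\,x^{i-1}\times x^{k-i}$.
\end{proof}

\begin{prop}\label{prop_based}
Let $c_k=\crit(x^k)$.
There is a number $\mu>0$ with $|c_k-\mu k|\leq C$ for all $k\geq0$.
\end{prop}
\begin{proof}
Concatenation of cycles and Lemma \ref{lem_length} give
\begin{equation}\label{eq_sub}
c_{k+l}\leq c_k+c_l+2 .
\end{equation}
For the opposite inequality let $\xi_k\in\Ho^{k(n-1)}(\Omega)$ be dual to $x^k$.
No non-zero multiple of $x^k$ is represented in $\Omega^{<c_k}$, so $\xi_k$ vanishes on this set and lifts to $\Ho^\bullet(\Omega,\Omega^{<c_k})$.
Hence $\xi_k\times\xi_l$ vanishes on the union of the open sets $\Omega^{<c_k}\times\Omega$ and $\Omega\times\Omega^{<c_l}$.
This union contains all pairs $(\gamma,\delta)$ with $\cL(\gamma)+\cL(\delta)<c_k+c_l$.
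If $x^{k+l+1}$ is represented in $\Omega^{\leq a}$, then by (I1) and Lemma \ref{lem_length} the class $\vee x^{k+l+1}$ is represented by pairs with $\cL(\gamma)+\cL(\delta)\leq a+C$.
By Lemma \ref{lem_cut} it pairs non-trivially with $\xi_k\times\xi_l$, so $a+C\geq c_k+c_l$.
Therefore
\begin{equation}\label{eq_super}
c_k+c_l\leq c_{k+l+1}+C\leq c_{k+l}+c_1+2+C .
\end{equation}
By \eqref{eq_sub} and \eqref{eq_super} there is a constant $D$ with $|c_{k+l}-c_k-c_l|\leq D$ for all $k,l$.
By induction $|c_{km}-mc_k|\leq mD$ for $k,m\geq1$.
Exchanging $k$ and $m$ and comparing yields
$$ \Big|\frac{c_k}{k}-\frac{c_m}{m}\Big|\leq\frac{D}{k}+\frac{D}{m}. $$
So $c_m/m$ converges to some $\mu\geq0$, and $m\to\infty$ gives $|c_k-\mu k|\leq D$.

If $\mu$ were zero, all $x^k$ would be represented in a single sublevel set $\Omega^{\leq a}$.
The loops in this set are equicontinuous.
For large $N$ the inclusion $\Omega^{\leq a}\hookrightarrow\Omega$ is therefore homotopic to the map which replaces $\gamma$ by the broken geodesic with vertices $\gamma(i/N)$, see \cite[\S16]{Mi}.
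This map factors through an open subset of $(\Sn)^{N-1}$, which has no homology in large degrees.
This contradiction shows that $\mu>0$.
\end{proof}

\section{Rotation and critical values on the free loop space}\label{sec_free}

In this section we compare the critical values on $\Lambda$ with the numbers $c_k$.
Call an integer $k\geq1$ \textit{admissible} if $(k-1)(n-1)$ is even.
The rational Betti numbers of $\Lambda$ are classical, see \cite{VS} or \cite[p.~21]{Zi}.
The space $\Lambda$ is connected, and for $j>0$
\begin{equation}\label{eq_betti}
\Ho_j(\Lambda)\cong\begin{cases}\Q, & j=k(n-1)\ \text{ or }\ j=k(n-1)+1\ \text{ with $k$ admissible},\\ 0 & \text{otherwise}.\end{cases}
\end{equation}

We consider three maps
$$ \Ho_j(\Omega)\xrightarrow{\ \iota_*\ }\Ho_j(\Lambda)\xrightarrow{\ \Delta\ }\Ho_{j+1}(\Lambda)\xrightarrow{\ J\ }\Ho_{j+1-n}(\Omega). $$
The first is induced by the inclusion.
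The second is $\Delta X=\rho_*(X\times[\mathbb{S}^1])$, where $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$ and $\rho(\gamma,t)=\gamma(\,\cdot+t)$.
The third is $J=\kappa_*\circ(\ev_0)_!$, where $\ev_0(\gamma)=\gamma(0)$ and
$$ \kappa\colon\ev_0^{-1}(B)\to\Omega,\qquad\kappa(\gamma)=\overline{b}_{\gamma(0)}\star\gamma\star b_{\gamma(0)} . $$
The maps $\iota_*$ and $\Delta$ do not raise critical values, because $\iota$ and $\rho$ preserve $\cL$.
By (I1) and Lemma \ref{lem_length}, $J$ raises them by at most $C$.

\begin{lemma}\label{lem_rotation}
If $k$ is admissible, then $J\Delta\iota_*x^k=\pm kx^{k-1}$.
\end{lemma}
\begin{proof}
Let $Y=V^k\times\mathbb{S}^1$ and define $r\colon Y\to\Lambda$ by $r(v,t)=\rho(\sigma_k(v),t)$.
Then $\Delta\iota_*x^k=r_*[Y]$, and $\ev_0\circ r$ is the map $e_k$ with the ends of $I$ identified.
As in \eqref{eq_components} we have $(e_k)_![Y]=\sum_i z_i$ with $z_i=\pm[F_i]$, so (I1) gives
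$$ J\Delta\iota_*x^k=\sum_{i=1}^k(\kappa\circ r)_*z_i . $$
Up to break times, the restriction of $\kappa\circ r$ to $F_i$ is
$$ \lambda'\star\sigma(v_{i+1})\star\cdots\star\sigma(v_k)\star\sigma(v_1)\star\cdots\star\sigma(v_{i-1})\star\lambda , $$
so each summand is $\pm x^{k-1}$.
It remains to see that the summands are equal.
The diffeomorphism
$$ \theta\colon Y\to Y,\qquad\theta(v_1,\ldots,v_k,t)=(v_2,\ldots,v_k,v_1,t-\tfrac1k) $$
satisfies $r\circ\theta=r$ and maps $W_i$ onto $W_{i-1}$, with indices taken modulo $k$.
Its degree is $(-1)^{(k-1)(n-1)}=1$.
By (I1) it therefore fixes $(e_k)_![Y]$, that is, $\theta_*z_i=z_{i-1}$.
Hence $(\kappa\circ r)_*z_{i-1}=(\kappa\circ r\circ\theta)_*z_i=(\kappa\circ r)_*z_i$.
\end{proof}

\begin{prop}\label{prop_free}
Let $\nu=\mu/(n-1)$.
Every non-zero class $X\in\Ho_j(\Lambda)$ satisfies $|\crit(X)-\nu j|\leq C$.
\end{prop}
\begin{proof}
For $j=0$ we have $\crit(X)=0$.
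Let $k$ be admissible.
By Lemma \ref{lem_rotation} the classes $\iota_*x^k$ and $\Delta\iota_*x^k$, of degrees $k(n-1)$ and $k(n-1)+1$, are non-zero, and
$$ c_{k-1}-C\ \leq\ \crit(\Delta\iota_*x^k)\ \leq\ \crit(\iota_*x^k)\ \leq\ c_k . $$
By Proposition \ref{prop_based} both critical values lie within a bounded distance of $\mu k=\nu k(n-1)$.
By \eqref{eq_betti} every homogeneous class of positive degree is a multiple of one of these classes.
\end{proof}

\section{The space of antipodal paths and the resonance theorem}\label{sec_antipodal}

In this last section we relate loops and antipodal paths by an exact sequence and complete the proof.
For a sign $\eps=\pm$ put $P_\eps=\{\gamma\in P\Sn\,|\,\gamma(1)=\eps\gamma(0)\}$, so that $P_+=\Lambda$ and $P_-=P_a\Sn$.

\begin{theorem}\label{thm_sequence}
With coefficients in any commutative unital ring there are long exact sequences
$$ \cdots\to\Ho_{j+n}(\Sn)\to\Ho_j(P_\eps)\xrightarrow{\ T_\eps\ }\Ho_{j+n-1}(P_{-\eps})\to\Ho_{j+n-1}(\Sn)\to\cdots $$
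such that $\crit(T_\eps X)\leq\crit(X)+C$ for all $X$.
In particular, $T_\eps$ is an isomorphism for $j\geq2$.
\end{theorem}
\begin{proof}
The open sets $U_\eps=P\Sn\setminus P_{-\eps}$ cover $P\Sn$.
Consider the oriented open disc bundle
$$ N=\{(\gamma,v)\,|\,\gamma\in P_\eps,\ v\in T_{\gamma(1)}\Sn,\ |v|<\pi\} $$
over $P_\eps$, and let $N^\times$ be the complement of its zero section.
Appending the arc $a_v(t)=\exp(tv)$ defines a map of pairs
$$ \Psi\colon(N,N^\times)\to(U_\eps,U_+\cap U_-),\qquad\Psi(\gamma,v)=\gamma\star a_v . $$
Conversely, for $\delta\in U_\eps$ there is a unique vector $v(\delta)$ at the point $\eps\delta(0)$ with $|v(\delta)|<\pi$ and $\exp v(\delta)=\delta(1)$.
It vanishes exactly if $\delta\in P_\eps$.
Put $R_\eps(\delta)=\delta\star\overline{a}_{v(\delta)}\in P_\eps$.
The map $\delta\mapsto(R_\eps(\delta),v(\delta))$ is a homotopy inverse of $\Psi$ as a map of pairs.
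Indeed, either composition keeps the endpoints and the vector and only appends an arc followed by its reverse, which can be shrunk away with fixed endpoints.
Since $N\to P_\eps$ is a homotopy equivalence, so is $R_\eps\colon U_\eps\to P_\eps$.

The Thom isomorphism, the map $\Psi$ and excision now give
$$ \Ho_j(P_\eps)\cong\Ho_{j+n}(N,N^\times)\cong\Ho_{j+n}(U_\eps,U_+\cap U_-)\cong\Ho_{j+n}(P\Sn,U_{-\eps}). $$
Since $P\Sn\simeq\Sn$ and $U_{-\eps}\simeq P_{-\eps}$, the exact sequence of the pair $(P\Sn,U_{-\eps})$ is the desired one.
By naturality of the connecting homomorphism, $T_\eps$ is the composition
$$ \Ho_j(P_\eps)\cong\Ho_{j+n}(N,N^\times)\xrightarrow{\ \partial\ }\Ho_{j+n-1}(N^\times)\xrightarrow{\ (R_{-\eps}\circ\Psi)_*\ }\Ho_{j+n-1}(P_{-\eps}). $$
The first two maps are compatible with restricting the bundle to $P_\eps^{<a}$.
The map $R_{-\eps}\circ\Psi$ appends two arcs to $\gamma$, so it raises $\cL$ by at most $C$ by Lemma \ref{lem_length}.
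This proves the estimate.
\end{proof}

\begin{theorem}\label{thm_resonance}
Let $n\geq2$, let $g$ be a Riemannian metric on $\Sn$ and put $\overline{\alpha}=(n-1)/\mu$, where $\mu=\lim_{k\to\infty}\crit(x^k)/k>0$.
Then there is $\beta>0$ such that $|\deg(X)-\overline{\alpha}\,\crit(X)|\leq\beta$ for all non-zero homogeneous $X\in\Ho_\bullet(\Lambda\Sn;\Q)\oplus\Ho_\bullet(P_a\Sn;\Q)$.
\end{theorem}
\begin{proof}
Since $\overline{\alpha}=1/\nu$, we have to bound $|\crit(X)-\nu j|$, where $j=\deg(X)$.
The critical value of a class in the direct sum is the larger of the critical values of its two components.
By Proposition \ref{prop_free} it thus suffices to consider $0\neq X\in\Ho_j(P_a\Sn)$.

Let $j>n$.
By Theorem \ref{thm_sequence} we have $X=T_+X'$ for a non-zero class $X'\in\Ho_{j-n+1}(\Lambda)$, and $T_-X\in\Ho_{j+n-1}(\Lambda)$ is non-zero as well.
Moreover,
$$ \crit(T_-X)-C\ \leq\ \crit(X)\ \leq\ \crit(X')+C . $$
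By Proposition \ref{prop_free} both outer terms lie within a bounded distance of $\nu j$.

For $j\leq n$ the space $\Ho_j(P_a\Sn)$ is finite-dimensional by the exact sequence and \eqref{eq_betti}.
In these finitely many degrees $\crit$ is bounded by its maximum on a basis.
\end{proof}

\begin{cor}
For every Riemannian metric on $\mathbb{R}P^n$, $n\geq2$, there are $\overline{\alpha},\beta>0$ such that $|\deg(X)-\overline{\alpha}\,\crit(X)|\leq\beta$ for all non-zero homogeneous $X\in\Ho_\bullet(\Lambda\mathbb{R}P^n;\Q)$.
\end{cor}
\begin{proof}
Lift the metric to $\Sn$.
The projection $\pi\colon\Lambda\Sn\sqcup P_a\Sn\to\Lambda\mathbb{R}P^n$ is a double covering which preserves $\cL$.
Its transfer $\mathrm{tr}$ satisfies $\pi_*\circ\mathrm{tr}=2$, and neither $\pi_*$ nor $\mathrm{tr}$ raises critical values.
Hence $\mathrm{tr}(X)\neq0$ and $\crit(\mathrm{tr}(X))=\crit(X)$, and Theorem \ref{thm_resonance} applies.
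\end{proof}

\begin{remark}
We close with two comments on the hypotheses.
\begin{enumerate}
\item The assumption $n\geq2$, which is implicit in \cite[Theorem D]{St}, is necessary.
The homology of $\Lambda\mathbb{S}^1$ lies in degrees $0$ and $1$, but its critical values are unbounded.
\item Rational coefficients are the setting of the resonance theorem in \cite{St}.
The deduction of Theorem \ref{thm_resonance} from Proposition \ref{prop_free} works over any field.
If one quotes \cite[Theorem 1.1]{HR} in place of Proposition \ref{prop_free}, one obtains Theorem A over every field for $n\geq3$, with constants depending on the field.
\end{enumerate}
\end{remark}

\end{document}
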